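\documentclass[aps,pre,amsmath,lengthcheck]{revtex4-2}

\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue,breaklinks}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qs}{{\rm qs}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp fluctuation theorems for the work in excess of the quasistatic work}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A thermally isolated ergodic system, driven from a canonical state, receives on average at least the quasistatic work. How often and by how much a single realization can fall below that value is a question left open by Jarzynski. In this work it is answered for classical particles with arbitrary interactions, through four relations for the excess work $Y=W-W_\qs$. The first is an exact integral identity that implies $\langle Y\rangle\ge0$ at any system size. The second gives in closed form the largest probability of $Y\le-\epsilon$ over all driving protocols. The third is an integral inequality that does not depend on the potential, and whose finite-size correction has an asymptotically optimal constant. The fourth states that in the thermodynamic limit, phase coexistence included, a distribution of $Y/T_\qs$ can occur if and only if $\langle e^{-Y/T_\qs}\rangle\le1$, where $T_\qs$ is the temperature reached quasistatically.
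\end{abstract}

\maketitle

\section{Introduction}

Fluctuation theorems replace the Second Law by exact statements on the statistics of work~\cite{jarzynski1997,crooks1999,seifert2012}. Jarzynski's equality gives two such statements for a system of any size: the weak inequality $\langle W\rangle\ge\Delta F$, and the bound $e^{-\beta\epsilon}$ on the probability that $W\le\Delta F-\epsilon$. When a heat bath is available, protocols with two outcomes approach this bound~\cite{cavina2016}.

For a thermally isolated system the relevant reference is the quasistatic work $W_\qs$. Allahverdyan and Nieuwenhuizen proved the strong inequality $\langle W\rangle\ge\langle W_\qs\rangle$ by a rearrangement argument, for quantum systems without level crossings and for classical ergodic systems, and showed that it can fail otherwise~\cite{an2005,an2007}. Related arguments show that the mean volume entropy does not decrease~\cite{tasaki2000,campisi2008} and that quasistatic driving minimizes the variance of $e^{-\beta W}$~\cite{deng2017}.

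Less is known about the fluctuations of $Y=W-W_\qs$. Jarzynski~\cite{jarzynski2020} proved $\langle e^{-\beta X}\rangle=1$ for a variable $X$ with the same sign as $Y$. For the ideal gas, where $X\propto Y$, this gives the strong inequality and $\Prob(Y\le-\epsilon)\le e^{-\epsilon/T^*}$, with $T^*$ the temperature reached quasistatically. For other macroscopic systems he argued, by linearization, that this bound holds in the near tail. He left open whether these results can be strengthened, and asked for similar bounds on the decrease of the volume entropy. Naz\'e~\cite{naze2023} examined four modifications of Jarzynski's equality and found that none yields the strong inequality; a relation for another observable, the time-averaged work, appears in Ref.~\cite{naze2023b}. Recently Steimetz, Campisi and Bonan\c{c}a~\cite{steimetz2026} obtained quantum fluctuation theorems for $X$ and $Y$. Their relation for $Y$ contains an additional term whose mean is a relative entropy, and the strong bound they draw from it concerns a different, thermodynamic, excess work.

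In this work I derive the strong inequality from a fluctuation theorem, and then determine the optimal bounds on its violation by single realizations. The inequality for the mean is the known one. The new results are the identity behind it, the exact optimal tail at every size, a sharp inequality valid for every potential, and the complete list of distributions that can occur in the thermodynamic limit.

\section{Problem and proposed solution}

Consider $n\ge3$ degrees of freedom, with $\nu=n/2$, $k_B=1$ and
\be
\mathcal H_\lambda=K+U_\lambda({\bf q}),\qquad K=\sum_{j=1}^n\frac{p_j^2}{2m_j},
\ee
where $\lambda=A$ initially and $\lambda=B$ finally. The potentials are bounded below and may equal $+\infty$ at walls or hard cores. Integration over the momenta gives the volume of $\{\mathcal H_\lambda\le E\}$ in the standard form~\cite{pearson1985}
\be
\Omega_\lambda(E)=c\int\big(E-U_\lambda({\bf q})\big)_+^\nu\,d{\bf q},
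\label{eq:omega}
\ee
where $a_+=\max\{a,0\}$ and $c$ is a constant. I assume that it is finite. Above the ground energy $e_\lambda$ it is continuously differentiable and increases from $0$ to $\infty$. Write $\Sigma_\lambda=\Omega_\lambda'$, and let $T_\lambda=\Omega_\lambda/\Sigma_\lambda$ be the microcanonical temperature. Three consequences of the form of $K$ will be used.

(i) $\Sigma_\lambda$ is nondecreasing, by Eq.~\eqref{eq:omega}.

(ii) $\Omega_\lambda^{1/\nu}$ is convex, by Minkowski's inequality, since it is the $L^\nu$ norm of a nonnegative convex function of $E$.

(iii) The mean of $K$ on the shell $\mathcal H_\lambda=E$ is $\nu T_\lambda(E)$, since $\int K\delta(E-\mathcal H_\lambda)\,d{\bf z}=\nu\Omega_\lambda(E)$.

The initial point ${\bf z}_0$ has density $e^{-\beta\mathcal H_A}/Z$. A \emph{process} is a volume-preserving bijection $\phi$ from $\{\mathcal H_A<\infty\}$ onto $\{\mathcal H_B<\infty\}$, up to null sets. This includes Hamiltonian evolution under any protocol. A \emph{mechanical protocol} is a finite sequence of switches between smooth potentials bounded below, leading from $U_A$ to $U_B$.

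Let $E_i=\mathcal H_A({\bf z}_0)$, $E_f=\mathcal H_B(\phi({\bf z}_0))$ and $W=E_f-E_i$. Following Ref.~\cite{jarzynski2020}, define
\be
\Omega_B(E_\qs)=\Omega_A(E_i),\qquad W_\qs=E_\qs-E_i,
\label{eq:wqs}
\ee
so that $Y=E_f-E_\qs$. I assume that $\langle E_i\rangle$ and $\langle E_\qs\rangle$ are finite. When the enclosed volume is an adiabatic invariant, as in ergodic systems~\cite{kasuga1961,ott1979}, $W_\qs$ is the work of the infinitely slow process. Otherwise it is the isentropic work, and the theorems hold for it unchanged.

It is convenient to use the enclosed volumes and the change of volume entropy,
\be
u=\Omega_A(E_i),\qquad v=\Omega_B(E_f),\qquad\sigma=\ln(v/u).
\ee
The initial density is a strictly decreasing function of $u$,
\be
\rho(u)=Z^{-1}e^{-\beta\Omega_A^{-1}(u)},\qquad\int_0^\infty\rho(u)\,du=1 .
\ee
The function $f(E)=\rho(\Omega_B(E))$ is the density left by the quasistatic process, and $f(E_\qs)=\rho(u)$. I also write $T_\qs=T_B(E_\qs)$ and $T_f=T_B(E_f)$.

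Under the volume $d{\bf z}_0$, both $u$ and $v$ are distributed by Lebesgue measure on $(0,\infty)$. Therefore, for every $h\ge0$,
\be
\left\langle\frac{h(v)}{\rho(u)}\right\rangle=\int_0^\infty h(w)\,dw=\left\langle\frac{h(u)}{\rho(u)}\right\rangle .
\label{eq:liouville}
\ee
All the upper bounds will come from Eq.~\eqref{eq:liouville}. Their optimality will come from the following converse, proved in Sec.~\ref{sec:protocols}.

\begin{proposition}\label{prop:converse}
Let $\pi$ be a probability law for $(u,v)$ on $(0,\infty)\times(0,\infty]$ with first marginal $\rho(u)du$. It is a weak limit of laws produced by processes if and only if
\be
\int\frac{h(v)}{\rho(u)}\,d\pi\le\int_0^\infty h(w)\,dw
\label{eq:cond}
\ee
for all $h\ge0$ with $h(\infty)=0$. If $U_A$ and $U_B$ are finite and smooth, the processes can be taken to be mechanical protocols of any prescribed duration.
\end{proposition}

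The relation one would like to have, $\langle e^{-Y/T^*}\rangle=1$, is false in general. I consider four substitutes: 1) the exponential is replaced by a function that also depends on the initial energy; 2) the tail probability is optimized directly; 3) the exponential is truncated and the final temperature is used; 4) the thermodynamic limit is taken.

\section{First fluctuation theorem}

Define along each realization
\be
\Phi=\int_0^Y\frac{f(E_\qs+w)}{f(E_\qs)}\,dw .
\ee
Apart from $Y$ and $E_i$, it involves only equilibrium quantities.

\begin{theorem}\label{th:1}
For every process, $\langle\Phi\rangle=0$. Consequently
\be
\langle W\rangle-\langle W_\qs\rangle=\left\langle\int_{E_\qs}^{E_f}\Big[1-\frac{f(E)}{f(E_\qs)}\Big]dE\right\rangle\ge0,
\label{eq:strong}
\ee
with equality only if $W=W_\qs$ almost surely.
\end{theorem}

\pf Let $H(E)=\int_E^\infty f(E')dE'$. Exchanging the order of integration,
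\be
\int H\,d\Omega_B=\int f\,\Omega_B\,dE=\langle T_\qs\rangle .
\label{eq:Hint}
\ee
This is finite, because (iii) gives $\nu T_\qs\le E_\qs-e_B$. Now $\Phi=[H(E_\qs)-H(E_f)]/\rho(u)$, and by Eq.~\eqref{eq:liouville} both terms have mean $\langle T_\qs\rangle$. Hence $\langle\Phi\rangle=0$. The integral in Eq.~\eqref{eq:strong} equals $Y-\Phi$. Since $f$ is strictly decreasing, it is positive for either sign of $Y\neq0$. \epf

If $f\propto e^{-E/T^*}$, as for the ideal gas, then $\Phi=T^*(1-e^{-Y/T^*})$ and Theorem~\ref{th:1} reduces to the relation of Ref.~\cite{jarzynski2020}. The choice $h(u)=\int_u^\infty\rho(w)dw/w$ in Eq.~\eqref{eq:liouville} gives in the same way
\be
\left\langle\int_u^v\frac{\rho(w)}{\rho(u)}\frac{dw}{w}\right\rangle=0 .
\ee
The quantity averaged is at most $\sigma$, so this identity implies the inequality $\langle\sigma\rangle\ge0$ of Refs.~\cite{tasaki2000,campisi2008}.

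The dependence of $\Phi$ on the initial energy cannot be removed. Suppose that $\langle G(Y)\rangle=0$ for all processes, where $G$ is continuous, $G(0)=0$ and $G\not\equiv0$. Take two small sets of equal volume, on which $E_\qs\approx E$ and $E_\qs\approx E+d$, and a process that sends them to $E_f\approx E$ and $E_f\approx E+d$, respectively. Exchanging their images gives another process. Subtracting the two averages and shrinking the sets, one finds
\be
f(E)\,G(d)+f(E+d)\,G(-d)=0 .
\ee
Thus $f(E+d)/f(E)$ is independent of $E$ for all $d$ in some interval. Then $(\ln f)'$ has all these $d$ as periods, and so it is constant. A protocol-independent identity of this kind in $Y$ alone therefore exists only when $f$ is exponential. This is the obstacle met by the attempt of Ref.~\cite{naze2023} to replace the exponential by another function of the work.

\section{Second fluctuation theorem}

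For $\epsilon>0$, consider the equilibrium average
\be
\mathcal P(\epsilon)=\left\langle\frac{f(E_\qs+\epsilon)}{f(E_\qs)}\right\rangle=\int f(E+\epsilon)\,d\Omega_B(E).
\ee

\begin{theorem}\label{th:2}
For every $n\ge3$ and $\epsilon>0$,
\be
\sup_{\rm processes}\Prob\big(W\le W_\qs-\epsilon\big)=\mathcal P(\epsilon).
\label{eq:tail}
\ee
For smooth potentials, the supremum over mechanical protocols of any given duration has the same value.
\end{theorem}

\pf On the event $Y\le-\epsilon$ one has $\rho(u)=f(E_\qs)\le f(E_f+\epsilon)$. By Eq.~\eqref{eq:liouville},
\be
\Prob(Y\le-\epsilon)\le\left\langle\frac{f(E_f+\epsilon)}{\rho(u)}\right\rangle=\mathcal P(\epsilon).
\ee
For the converse, take $\epsilon'>\epsilon$ and define $\pi$ as follows. Given $E_\qs=E$, put $E_f=E-\epsilon'$ with probability $\Sigma_B(E-\epsilon')/\Sigma_B(E)$, and $E_f=\infty$ otherwise. This ratio lies in $[0,1]$ by (i). The left side of Eq.~\eqref{eq:cond} is
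\be
\int h\big(\Omega_B(E-\epsilon')\big)\Sigma_B(E-\epsilon')\,dE=\int_0^\infty h(w)\,dw,
\ee
so Proposition~\ref{prop:converse} applies. The event $\{Y<-\epsilon\}$ is open, and its probability under $\pi$ is $\int f(E)\Sigma_B(E-\epsilon')dE=\mathcal P(\epsilon')$. The supremum is therefore at least $\mathcal P(\epsilon')$. Finally, let $\epsilon'\downarrow\epsilon$. \epf

Integrating the bound over $\epsilon$ and using Eq.~\eqref{eq:Hint}, one obtains
\be
\big\langle(W_\qs-W)_+\big\rangle\le\langle T_\qs\rangle .
\ee
By (iii), the right side is the kinetic temperature at the end of the quasistatic process. The mean violation of the strong inequality never exceeds this one thermal unit, however large the system is.

Theorem~\ref{th:2} also shows that the exponential bound of Ref.~\cite{jarzynski2020} does not extend to the whole tail. Take $U_A=\sum_jq_j^2$ and $U_B=\sum_jq_j^4$. Then $\Omega_A\propto E^n$ and $\Omega_B\propto E^{3n/4}$, so $f(E)\propto\exp(-aE^{3/4})$ for some $a>0$. Since $(E+\epsilon)^{3/4}\le E^{3/4}+\epsilon^{3/4}$,
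\be
\mathcal P(\epsilon)\ge\exp(-a\epsilon^{3/4}).
\ee
For this system, at any fixed $n$, no bound of the form $Ce^{-b\epsilon}$ with $b>0$ holds for all protocols and all $\epsilon$.

\section{Third fluctuation theorem}

The function $\mathcal P$ depends on the potentials. That dependence disappears if $Y$ is measured in units of the final temperature. Define
\be
\mathcal E=\left(1-\frac{W-W_\qs}{\nu T_f}\right)_+^{\nu},
\ee
which approaches $e^{-Y/T_f}$ for large $n$.

\begin{theorem}\label{th:3}
For all potentials, all $\beta$, all processes and all $M\ge1$,
\be
\big\langle\min\{\mathcal E,M\}\big\rangle\le\big\langle\min\{e^{-\sigma},M\}\big\rangle\le1+\frac{\ln M}{\sqrt{\pi n}} .
\label{eq:third}
\ee
For each fixed $M$, the supremum of both averages over processes of the ideal gas is $1+(\ln M+o(1))/\sqrt{\pi n}$ as $n\to\infty$. Moreover, for $a>0$,
\begin{align}
\Prob(\sigma\le-a)&\le e^{-a},\label{eq:sigmatail}\\
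\Prob\big(W\le W_\qs-aT_f\big)&\le(1+a/\nu)^{-\nu}.\label{eq:unitail}
\end{align}
\end{theorem}

\pf By (ii), $\Omega_B^{1/\nu}$ lies above its tangent at $E_f$. Evaluating both at $E_\qs$ gives
\be
\mathcal E\le u/v=e^{-\sigma},
\label{eq:tangent}
\ee
which is the first inequality in Eq.~\eqref{eq:third}. On the event $\sigma\le-a$ one has $\rho(u)\le\rho(ve^a)$. By Eq.~\eqref{eq:liouville}, its probability is at most $\int\rho(we^a)dw=e^{-a}$. This proves Eq.~\eqref{eq:sigmatail}, and Eq.~\eqref{eq:unitail} follows from Eq.~\eqref{eq:tangent}.

Next I show that the initial entropy $s=\ln u$ has a flat distribution, whatever the potential is. Its density $r(s)=e^s\rho(e^s)$ satisfies
\be
r'(s)=r(s)\,[1-\beta T_A(E_i)].
\label{eq:rprime}
\ee
Let $r_+$ and $r_-$ be the positive and negative parts of $r'$. By (iii), $\beta T_A(E_i)$ is the conditional mean of $\beta K/\nu$ given $E_i$. The variable $\beta K$ has the Gamma distribution with shape $\nu$ and mean $\nu$. Hence $\int r_+=\int r_-=:\kappa$, and by Jensen's inequality
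\be
\kappa\le\Big\langle\Big(1-\frac{\beta K}{\nu}\Big)_+\Big\rangle=\frac{\nu^\nu e^{-\nu}}{\Gamma(\nu+1)}\le\frac1{\sqrt{\pi n}} .
\label{eq:kappa}
\ee
The equality holds because $(1-x/\nu)x^{\nu-1}e^{-x}$ is the derivative of $x^\nu e^{-x}/\nu$. The last step is Stirling's lower bound.

Put $L=\ln M$, $t=\ln v$ and $g(s)=\int_s^\infty r_-(w)e^{-w}dw$. For fixed $t$, consider
\be
D(s)=r(s)\min\{e^{-t},Me^{-s}\}+g(t)-g(s).
\ee
Its first term equals $\rho(u)\min\{e^{-\sigma},M\}$. For $s<t+L$,
\be
D'(s)=r_+(s)e^{-t}+r_-(s)\,(e^{-s}-e^{-t}).
\ee
This is nonnegative for $s<t$, and at most $r_+(s)e^{-t}$ for $t<s<t+L$. For $s>t+L$,
\be
D'(s)=\big[M(r'-r)+r_-\big]e^{-s}\le0,
\ee
because Eq.~\eqref{eq:rprime} gives $r'-r\le\min\{0,r'\}=-r_-$. Therefore, for all $s$,
\be
D(s)\le e^{-t}\Big[r(t)+\int_t^{t+L}r_+(w)\,dw\Big].
\ee
Integrate this over $d{\bf z}_0$. The terms $g(t)$ and $g(s)$ both integrate to $\kappa$, and cancel. The right side integrates to $1+L\kappa$. With Eq.~\eqref{eq:kappa}, this proves Eq.~\eqref{eq:third}.

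It remains to treat the ideal gas. There $\Omega_\lambda\propto E^\nu$, so Eq.~\eqref{eq:tangent} is an equality, $\kappa=\nu^\nu e^{-\nu}/\Gamma(\nu+1)$, and
\be
r(\ln u_*+w)=\kappa\exp\big[w-\nu(e^{w/\nu}-1)\big],
\label{eq:idealr}
\ee
where $\ln u_*$ is the maximum point of $r$. Define $\pi$ by $v=u$ for $u>u_*$. For $u<u_*$, put $v=u/M$ with probability $1/M$, and $v=u_*/M+(1-1/M)u$ otherwise. The two branches fill $(0,u_*/M)$ and $(u_*/M,u_*)$ with Lebesgue measure, so Eq.~\eqref{eq:cond} holds. Under $\pi$, the mean of the bounded continuous function $\min\{u/v,M\}$ is
\be
1+\int_0^1\frac{(M-1)\,r(\ln u_*+\ln\xi)}{1+(M-1)\xi}\,d\xi .
\ee
By Eq.~\eqref{eq:idealr} and dominated convergence, this equals $1+\kappa(\ln M+o(1))$. Since $\kappa\sqrt{\pi n}\to1$, Proposition~\ref{prop:converse} completes the proof. \epf

The truncation is necessary. The law with $v=1-u$ for $u<1$ and $v=u$ otherwise satisfies Eq.~\eqref{eq:cond} and has $\langle e^{-\sigma}\rangle=\infty$. Thus $\langle e^{-\sigma}\rangle$ is unbounded over processes, for every finite system. Theorem~\ref{th:3} shows that only extremely rare events are responsible, since $M$ may grow as $e^{o(\sqrt n)}$ while the bound still tends to one.

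\section{Fourth fluctuation theorem}

Consider now a sequence of systems with $n\to\infty$. I assume that there are constants $C_n$ and an open interval $I$ such that
\be
\frac1n\ln\frac{\Omega_B(ne)}{C_n}\longrightarrow s_B(e),\qquad e\in I,
\label{eq:TL}
\ee
with $s_B$ finite, concave and strictly increasing. I also assume that $E_\qs/n$ lies in a fixed compact subset of $I$ with probability tending to one. Equation~\eqref{eq:TL} is the usual existence of the entropy density, known for stable and tempered interactions~\cite{ruelle1969}. Neither strict concavity nor concentration of the energy density is required, so the initial and final states may lie at first-order transitions. Limit laws are understood on $[-\infty,\infty]$, which allows for macroscopic dissipation.

\begin{theorem}\label{th:4}
A probability law $\mu$ is the limit law of $(W-W_\qs)/T_\qs$ for some sequence of processes if and only if
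\be
\int e^{-w}\,\mu(dw)\le1 .
\label{eq:fourth}
\ee
For smooth potentials, mechanical protocols suffice. If $E_\qs/n\to e^*$ in probability, then $T_\qs\to T^*=1/s_B'(e^*)$ in probability, and for each $\epsilon>0$
\be
\lim_{n\to\infty}\ \sup_{\rm processes}\Prob\big(W\le W_\qs-\epsilon\big)=e^{-\epsilon/T^*}.
\label{eq:macrotail}
\ee
\end{theorem}

\pf By (ii), the functions $R_n(e)=[\Omega_B(ne)/C_n]^{1/\nu}$ are convex. Their limit $R=e^{2s_B}$ is therefore convex, while $\ln R$ is concave. The one-sided derivatives of $R$ thus satisfy both $R'_-\le R'_+$ and $R'_-\ge R'_+$, so $R$ is differentiable. (The regularizing effect of the kinetic energy is discussed in Ref.~\cite{casetti2007}.) When differentiable convex functions converge pointwise on an open interval to a differentiable function, their derivatives converge uniformly on compact subsets~\cite{rockafellar1970}. Hence
\be
T_B(ne)=2R_n(e)/R_n'(e)\longrightarrow1/s_B'(e)
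\ee
locally uniformly, with a continuous and positive limit.

For fixed $E_\qs$, the entropy change
\be
\sigma=\int_{E_\qs}^{E_\qs+Y}\frac{dE}{T_B(E)}
\ee
is an increasing function of $w=Y/T_\qs$. By the preceding step it converges to $w$ uniformly on bounded sets of $w$, and uniformly for $E_\qs/n$ in the compact set. So $\sigma$ and $Y/T_\qs$ have the same limit laws on $[-\infty,\infty]$, for every sequence of processes.

If $\mu$ is such a law, Theorem~\ref{th:3} gives $\int\min\{e^{-w},M\}d\mu\le1$. Letting $M\to\infty$ yields Eq.~\eqref{eq:fourth}.

Conversely, assume Eq.~\eqref{eq:fourth}. Let $v=ue^w$, with $w$ drawn from $\mu$ independently of $u$. The left side of Eq.~\eqref{eq:cond} equals $\int e^{-w}d\mu\int h$, so the condition holds. By Proposition~\ref{prop:converse}, at each $n$ the law of $\sigma$ can be brought arbitrarily close to $\mu$.

Finally, Markov's inequality applied to the limit laws gives the upper bound in Eq.~\eqref{eq:macrotail}. The lower bound follows from $\mu=e^{-a}\delta_{-a}+(1-e^{-a})\delta_{+\infty}$ with $a\downarrow\epsilon/T^*$. \epf

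Equation~\eqref{eq:macrotail} proves the near-tail bound of Ref.~\cite{jarzynski2020} and shows that it is exact. Theorem~\ref{th:4} also says that the limit distribution obeys no protocol-independent constraint beyond Eq.~\eqref{eq:fourth}.

The protocols used so far act on all the particles. For Theorem~\ref{th:4} this is unnecessary. Suppose that $U_A$ is smooth and that slow driving from $A$ to $B$ conserves the enclosed volume. Then \emph{every law satisfying Eq.~\eqref{eq:fourth} is obtained by a short pulse on a single particle, followed by the slow driving.}

To see this, let $X=\Omega_A^{-1}(v)-E_i$ be Jarzynski's variable. It is an increasing function of $\sigma$, given by
\be
\beta X=\sigma-\ln\frac{r(s+\sigma)}{r(s)} .
\ee
For any $L>0$, Eq.~\eqref{eq:kappa} gives
\be
\Big\langle\sup_{|w|\le L}\Big|\frac{r(s+w)}{r(s)}-1\Big|\Big\rangle\le2L\int|r'|\le\frac{4L}{\sqrt{\pi n}} .
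\ee
So $\beta X$ and $\sigma$ have the same limit laws. The slow stage does not change $v$, and thus $X$ is the change of $\mathcal H_A$ during the pulse.

Take two momentum components of one particle. Let $x$ be $\beta$ times their kinetic energy, and let $\theta$ be their polar angle. These variables are independent, $x$ is exponential, $\theta$ is uniform, and the area element is proportional to $dx\,d\theta$. Cut the $x$ axis into blocks of length $a+b$. In each block, raise the lower piece of length $a$ by $b$, and lower the upper piece by $a$. This map preserves volume, and gives $\beta X=-a$ with probability
\be
\frac{e^{-a}-e^{-a-b}}{1-e^{-a-b}},
\ee
and $\beta X=b$ otherwise. This is the unique law on $\{-a,b\}$ with $\langle e^{-\beta X}\rangle=1$; two-outcome laws play a similar role in Ref.~\cite{cavina2016}. Using different pairs $(a,b)$, or the identity, in different sectors of $\theta$ gives all finite mixtures of these laws and $\delta_0$.

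Every finitely supported real law with equality in Eq.~\eqref{eq:fourth} is such a mixture, because the centered variable $e^{-w}-1$ splits into centered two-point laws and an atom at zero. These laws are dense among those satisfying Eq.~\eqref{eq:fourth}: approximate first by a finitely supported law with strict inequality, and then restore equality with a small atom far to the left. Lemma~\ref{lem:pulse} below, with $k=2$, realizes the required maps by an external potential acting on that particle.

\section{Construction of the protocols}
\label{sec:protocols}

The following lemma is a tool and is not claimed as new. It is a version of the controllability results of Kazandjian, Pozzoli and Sigalotti~\cite{kps2025}, and it uses their ingredients: permutations of cells, which go back to Lax~\cite{lax1971}, shears, and the periodicity of the harmonic flow. I include a direct proof of the form needed here.

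\begin{lemma}\label{lem:pulse}
Let $U_A$ be finite and smooth. Let $\phi$ be a volume-preserving bijection of the first $k\le n$ pairs $(q_j,p_j)$, extended by the identity to the others. For every $\delta>0$ there is a protocol $U_A+V_t(q_1,\dots,q_k)$ of duration less than $\delta$ whose flow $\psi$ satisfies $\Prob(|\psi-\phi|>\delta)<\delta$. Here $V_t$ is smooth, bounded below and piecewise constant in time.
\end{lemma}

\pf Rescale to unit masses, and let $q,p\in\mathbb R^k$ be the driven variables. Call a continuous map reachable if it is the limit, uniformly on compact sets, of flows whose durations tend to zero. Compositions of reachable maps are reachable. Let $g$ be smooth with compact support. The kick $p\mapsto p-\nabla g(q)$ is reachable, by applying $V=g/t$ for a time $t\to0$.

The shear $q\mapsto q+\nabla g(p)$ is also reachable. Apply $V=\omega^2|q|^2/2$ for one period, and write
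\be
q=Q\cos\omega t+\omega^{-1}P\sin\omega t,\quad p=P\cos\omega t-\omega Q\sin\omega t .
\ee
Then $\dot Q=\omega^{-1}\sin\omega t\,\nabla_qU_A$ and $\dot P=-\cos\omega t\,\nabla_qU_A$. For bounded initial data the positions stay bounded. So $Q$, $P$ and the undriven variables change by $O(1/\omega)$ during the period. At $\omega t=\pi/2$, where $\omega q=P$ and $p=-\omega Q$, insert the kick with potential $g(\omega q)$. It changes $Q$ by $\nabla g(P)$. Letting $\omega\to\infty$ gives the shear.

Now divide $\mathbb R^{2k}$ into equal cubic cells, labeled by a position index $i\in\mathbb Z^k$ and a momentum index $j\in\mathbb Z^k$. Shrink each cell slightly about its center. Choosing $g$ linear on finitely many shrunken cubes of $\mathbb R^k$, one can perform on any finite set of shrunken cells the translations
\be
j\mapsto j+F(i)\qquad\text{or}\qquad i\mapsto i+G(j),
\ee
with arbitrary functions $F$ and $G$.

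Five such moves take any finite list of distinct cells to any other such list of the same length. A move of the first kind that sends different columns far apart makes the indices $j$ of the initial cells distinct. Let $S$ be a move that does the same for the target cells. The second move makes the indices $i$ of the initial cells distinct. The third gives them the indices $j$ of the targets displaced by $S$, and the fourth gives them the corresponding indices $i$. The fifth move is $S^{-1}$.

Finally, choose finitely many cubes $C_l$ of a grid, each of diameter less than $\delta/2$, whose preimages under $\phi$ carry almost all the probability. On a sufficiently fine refinement of the grid, approximate these preimages in volume by disjoint finite unions of cells. After a few cells are discarded, the union for $\phi^{-1}(C_l)$ has no more cells than $C_l$, since the two sets have the same volume. Move these cells to distinct cells of $C_l$. The initial law has a bounded density, so the probability lost in approximating, discarding and shrinking is as small as desired. Restricting the undriven variables to a large compact set and approximating the five moves by flows proves the lemma. \epf

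\noindent\textit{Proof of Proposition~\ref{prop:converse}.} For continuous $h\ge0$ with compact support in $(0,\infty)$, the left side of Eq.~\eqref{eq:cond} is lower semicontinuous in $\pi$. Necessity therefore follows from Eq.~\eqref{eq:liouville} for such $h$, and then for all $h$ by regularity of measures.

For sufficiency, divide $(0,\Lambda]$ into intervals $I_j$ of length $\delta$, and put
\be
a_{jl}=\int_{I_j\times I_l}\frac{d\pi}{\rho(u)} .
\ee
The first marginal of $\pi$ gives $\sum_la_{jl}\le\delta$, and Eq.~\eqref{eq:cond} gives $\sum_ja_{jl}\le\delta$. The shells $\{\Omega_A(\mathcal H_A)\in I_j\}$ and $\{\Omega_B(\mathcal H_B)\in I_l\}$ have volume $\delta$. One can thus choose, for each pair $(j,l)$, a subset of volume $a_{jl}$ in each of the two shells, with the initial subsets mutually disjoint and the final subsets mutually disjoint.

Any two measurable sets of equal volume are related by a volume-preserving bijection, up to null sets. Use this to match the chosen subsets. Send the rest of $\{u\le\Lambda\}$ into $\{v>\Lambda\}$, and match the two remainders, which have infinite volume. This defines a process.

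Compare its law with $\pi$ on the cells $I_j\times I_l$ and $I_j\times(\Lambda,\infty]$. The differences of the probabilities add up, in absolute value, to at most $\delta\sum_j\operatorname{osc}_{I_j}\rho\le\delta\rho(0^+)$. The laws therefore converge weakly to $\pi$ as $\delta\to0$ and $\Lambda\to\infty$.

If the potentials are smooth, apply Lemma~\ref{lem:pulse} with $k=n$ and switch to $U_B$ at the end. Since $v$ is a continuous function of the final point, the laws again converge. Waiting beforehand under $\mathcal H_A$ extends the duration to any value without changing the law of $(u,v)$. \epf

\section{Quantum counterpart}

The first two theorems have finite-dimensional quantum versions. Let $E_1\le\dots\le E_d$ be the final levels and $\rho_1\ge\dots\ge\rho_d>0$ the initial populations. With two energy measurements and a unitary $\mathcal U$, the excess work is $Y=E_l-E_m$ with probability $\rho_m|\mathcal U_{lm}|^2$~\cite{jarzynski2020,steimetz2026}.

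Put $H_m=\sum_{k=m}^{d-1}\rho_k(E_{k+1}-E_k)$ and $\Phi=(H_m-H_l)/\rho_m$. The matrix $|\mathcal U_{lm}|^2$ is doubly stochastic, so $\langle\Phi\rangle=0$. The ordering of the populations gives $\Phi\le Y$, and the strong inequality follows.

For the tail, let $G_m$ be the number of levels not exceeding $E_m-\epsilon$. Define $N_0=0$ and $N_m=\min\{N_{m-1}+1,G_m\}$. Then
\be
\max_{\mathcal U}\Prob(Y\le-\epsilon)=\sum_{m=1}^d\rho_m(N_m-N_{m-1}).
\ee
Indeed, let $a_m=\sum_{l\le G_m}|\mathcal U_{lm}|^2$. One has $a_m\le1$ and $a_1+\dots+a_m\le G_m$. By induction $a_1+\dots+a_m\le N_m$, and summation by parts gives the upper bound. Since $G_m$ is nondecreasing, each increment of $N_m$ is $0$ or $1$. A permutation that sends level $m$ to level $N_m$ whenever the increment is $1$ attains the bound.

\section{Conclusion}

The strong inequality follows from an integral fluctuation theorem once the averaged quantity is allowed to depend on the initial energy. The largest probability with which a realization violates it by $\epsilon$ is the equilibrium average $\mathcal P(\epsilon)$, at every system size. In units of the final temperature, the violations obey bounds that contain only the number of degrees of freedom. In the thermodynamic limit, the single condition $\langle e^{-Y/T_\qs}\rangle\le1$ characterizes the possible distributions. These results settle the question on violations raised in Ref.~\cite{jarzynski2020}.

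Three limitations should be noted. The identification of Eq.~\eqref{eq:wqs} with the infinitely slow work requires adiabatic invariance of the volume, without which the inequality for the slow work can fail~\cite{an2007}. Optimality refers to freely shaped potentials, so a restricted family of protocols may obey stronger bounds. Finally, Theorems~\ref{th:3} and~\ref{th:4} rely on the classical kinetic energy, and I have not obtained their quantum versions.

\section*{Data availability}

This work is analytical and uses no data or simulations.

\end{document}
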